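\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bP}{\bm{\Phi}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\GeV}{\,{\rm GeV}}

\title{Pseudo-scalar dark matter with an exact cancellation\\
from a broken discrete gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a model of pseudo-scalar dark matter (PSDM) whose tree-level
scattering amplitude on nucleons vanishes exactly at zero momentum transfer,
although the Lagrangian contains every renormalizable operator allowed by its
symmetry. Earlier models obtain this zero by omitting allowed operators or by
tuning, or approach it only as a second dark scale becomes large. Here a finite
gauge group built from the Weyl group of $F_4$ is broken by four singlet
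multiplets, and an unbroken $Z_2$ subgroup keeps PSDM stable. Its mass is fixed
by cubic and quartic couplings alone, so it does not respond to the Higgs field.
We find the global minimum in closed form on an open region of the full parameter
space and derive the cancellation throughout that region, with no hierarchy of
VEVs. We also prove that models with fixed VEV directions, including the gauged
$U(1)$ models, cannot have this property. The thermal annihilation cross section
is reached with all dark VEVs equal to 1~TeV. The price is a large scalar sector
and a low reheating temperature.
\end{abstract}

\section{Introduction}

A thermal relic must annihilate efficiently, yet it has not been seen to scatter
on nuclei \cite{LZ}. A pseudo-Nambu-Goldstone boson (pNGB) can meet both
requirements. Gross, Lebedev and Toma showed that if a global $U(1)$ acting on a
complex singlet $S$ is broken only by the mass term $S^2$, the tree-level
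amplitude for direct detection vanishes at zero momentum transfer \cite{GLT}.
The same holds in many extensions \cite{soft,AHT}. These models leave out quartic
operators, such as $|H|^2S^2$, that their exact symmetries allow. When such
operators are kept, the amplitude vanishes only if the couplings are suitably
related \cite{blind}.

Much work has therefore gone into deriving the soft term from a symmetry. It can
come from the VEV $v_\Phi$ of a second scalar charged under a gauged $U(1)_{B-L}$
\cite{BL} or a hidden $U(1)$ \cite{Liu}, in which case dark matter decays, or under
a dark $SU(2)$ \cite{Otsuka}, in which case it is stable. Kang, Khan, Kim and Lee
\cite{KKKL} combined a gauged $U(1)_X$ with a dark charge conjugation and obtained
stable PSDM from the operator $\Phi^nS^2$. In all these constructions a tree-level
amplitude survives. In Ref.~\cite{KKKL} it is proportional to $M_A^2/v_\Phi^2$,
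where $M_A$ is the PSDM mass, and is made small by taking $v_\Phi\gg v_S$. Most
recently, Sheikh and Tsumura \cite{ST} observed that an unbroken ordinary symmetry
cannot allow the soft term while forbidding all the dangerous quartics, and used a
non-invertible selection rule instead. Their amplitude is suppressed by the
squared ratio of the dark matter mass to a heavy scalar mass, and is again nonzero.

We show that a spontaneously broken ordinary symmetry can remove the tree-level
amplitude altogether. In the model below, with the most general renormalizable
Lagrangian, PSDM has the mass
\begin{equation}
M_A^2=\lambda_A\,\kappa^2/\eta^2 ,
\label{main}
\end{equation}
where $\kappa$ is a cubic coupling and $\lambda_A,\eta$ are quartic couplings.
The amplitude at zero momentum transfer is proportional to the derivative of
$M_A^2$ with respect to the Higgs mass parameter, so it vanishes. This holds on an
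open region of the parameter space, defined only by the positivity conditions in
eq.~(\ref{region}). No relation among couplings and no small ratio of scales is
needed. To our knowledge this is the first such model.

Three ingredients are borrowed. A potential can have more symmetry than the theory
\cite{acc}, in particular when the symmetry is discrete \cite{discrete}. A VEV can
adjust itself to cancel a mass term, as in the sliding singlet mechanism
\cite{sliding}. Finally, the Higgs low-energy theorem relates direct detection to a
derivative of the dark matter mass \cite{LET}. What is new is a symmetry that makes
the sliding VEV fix the pNGB mass while excluding every operator that would disturb
it.

Section~\ref{setup} gives the fields, the symmetry and the potential.
Section~\ref{masses} derives the vacuum, the spectrum and the PSDM couplings.
Section~\ref{constraints} proves the cancellation and discusses the other
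constraints. Three appendices contain the classification of invariants, the
obstruction in the earlier gauged models, and an estimate for the heavier stable
states.

\section{The setup}
\label{setup}

Let $e_k$, $k=1,\dots,4$, be the standard basis of $\mathbb R^4$, and define
\begin{equation}
\mathsf u=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\qquad
\begin{aligned}\mathsf r&={\rm diag}(-1,1,1,1),\\ \mathsf z&={\rm diag}(1,1,-1,-1).\end{aligned}
\end{equation}
We use three orthonormal frames and a set of 24 vectors,
\begin{equation}
e^1_k=e_k,\quad e^2_k=\mathsf u\,e_k,\quad e^3_k=\mathsf r\,\mathsf u\,e_k,
\qquad \Delta=\{\pm e_i\pm e_j:\ i<j\}.
\end{equation}
The vectors $\pm e^f_k$ and $\Delta$ are the short and long roots of $F_4$. Both sets
are preserved by the finite group $\Gamma$ generated by $\mathsf u$ and the signed
permutations, which is the Weyl group of $F_4$.

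We add to the Standard Model (SM) the four multiplets of real SM singlets in
Table~\ref{fields}. Each four-vector $\bP_\alpha,\bS_\beta,\bR_\beta$ and each
single field $T_{\alpha\ell}$ will be called a \emph{block}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Multiplet & Blocks & Components & Role\\ \hline
$S$ & $\bS_\beta\in\mathbb R^4$ & 12 & contains PSDM\\
$\Phi$ & $\bP_\alpha\in\mathbb R^4$ & 12 & gives PSDM its mass\\
$T$ & $T_{\alpha\ell}\in\mathbb R$ & 72 & fixes one projection of $\langle\Phi\rangle$\\
$R$ & $\bR_\beta\in\mathbb R^4$ & 12 & lifts a flat direction\\ \hline
\end{tabular}
\caption{The dark sector, with $\alpha,\beta\in\{1,2,3\}$ and $\ell\in\Delta$.}
\label{fields}
\end{table}

The dark symmetry $G$ acts trivially on the SM and is generated by:
\begin{enumerate}
\item[(G1)] the sign change of any one block;
\item[(G2)] $\mathsf u$ (or $\mathsf r$) on all $\bP_\alpha$, together with the
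transposition $(12)$ (or $(23)$) of the label $\beta$;
\item[(G3)] $\mathsf u$ (or $\mathsf r$) on all $\bS_\beta$ and $\bR_\beta$, together
with the transposition $(12)$ (or $(23)$) of the label $\alpha$;
\item[(G4)] a common permutation of the coordinates $2,3,4$ of all nine four-vectors;
\item[(G5)] $\mathsf z$ on the six four-vectors whose label is 2 or 3.
\end{enumerate}
Whenever the $\bP_\alpha$ are transformed, the $T_{\alpha\ell}$ are permuted so that
$\ell$ transforms like $\bP_\alpha$. The group $G$ is finite. It acts only on scalars,
so it has no anomaly, and we take it to be a discrete gauge symmetry \cite{KW}. There
is no dark gauge boson and hence no kinetic mixing.

Let $N_H=2H^\dagger H$, and for $X=\Phi,S,R,T$ let $N_X$ be the sum of the squares of
all components of $X$. We also write
\begin{equation}
\Phi_{\alpha\beta k}=e^\beta_k\cdot\bP_\alpha,\quad
S_{\alpha\beta k}=e^\alpha_k\cdot\bS_\beta,\quad
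R_{\alpha\beta k}=e^\alpha_k\cdot\bR_\beta,\quad
\ell_{\beta k}=e^\beta_k\cdot\ell\in\{0,\pm1\}.
\label{proj}
\end{equation}
As shown in Appendix~\ref{inv}, the \emph{most general} renormalizable $G$-invariant
potential is $V=U+W$, with
\begin{align}
U={}&-\frac12\sum_X\mu_X^2N_X+\frac14\sum_{X,Y}\lambda_{XY}N_XN_Y,
\qquad X,Y\in\{H,\Phi,S,R,T\},\label{U}\\
W={}&\frac12\sum_{\alpha,\beta,k}\Phi_{\alpha\beta k}^2
\big(\lambda_AS_{\alpha\beta k}^2+\lambda_BR_{\alpha\beta k}^2\big)
+\frac\eta2\sum_{\alpha,\ell}T_{\alpha\ell}^2\,(\ell\cdot\bP_\alpha-x)^2\nonumber\\
&+\frac12\sum_{\alpha,\ell,\beta,k}T_{\alpha\ell}^2
\Big[\xi_S(1-\ell_{\beta k}^2)S_{\alpha\beta k}^2+\xi_R\,\ell_{\beta k}^2R_{\alpha\beta k}^2\Big]\nonumber\\
&+\frac\zeta2\sum_\beta(\bS_\beta\cdot\bR_\beta)^2
+\frac12{\sum_{\{b,b'\}}}'\rho_{bb'}\,|b|^2|b'|^2 .\label{W}
\end{align}
The primed sum runs over three kinds of pairs of blocks: two different blocks of one
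multiplet, $\{\bP_\alpha,T_{\alpha'\ell}\}$ with $\alpha\ne\alpha'$, and
$\{\bS_\beta,\bR_{\beta'}\}$ with $\beta\neq\beta'$. The couplings $\rho_{bb'}$ are
constant on $G$-orbits and otherwise free. The only cubic invariant is
$-\kappa\sum T_{\alpha\ell}^2\,\ell\cdot\bP_\alpha$. For $\eta\neq0$ we have completed
the square, with
\begin{equation}
x\equiv\kappa/\eta ,
\end{equation}
and absorbed the term $\eta x^2N_T/2$ in the definition of $\mu_T^2$. The rest of the
Lagrangian is that of the SM plus canonical kinetic terms.

Define $v_X^2$ by $\sum_Y\lambda_{XY}v_Y^2=\mu_X^2$, with $v_H\equiv v$. We work in the
region
\begin{equation}
(\lambda_{XY})\ \text{positive definite},\quad v_X^2>0,\quad v_\Phi>|x|>0,\quad
\lambda_A,\lambda_B,\eta,\xi_S,\xi_R,\zeta,\rho_{bb'}>0 .
\label{region}
\end{equation}
These are strict inequalities, so the region is open in the space of all renormalizable
couplings. In particular the four Higgs-portal couplings $\lambda_{HX}$ are independent
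and can have either sign.

\section{Mass spectrum and pseudo-scalar interactions}
\label{masses}

\subsection{The vacuum}

In the region (\ref{region}), $U$ is minimal precisely when $N_X=v_X^2$ for all $X$, and
$W$ is a sum of squares with positive coefficients. If $W=0$ can be solved with these
norms, the solutions are exactly the global minima. We now find them.

The $\rho$ terms vanish only if each multiplet has a single nonzero block, with the same
$\alpha$ for $\Phi$ and $T$ and the same $\beta$ for $S$ and $R$. By (P1) and (P2) of
Appendix~\ref{inv}, we may take $\alpha=\beta=1$ and $\ell=\ell_0\equiv e_1+e_2$. Denote
the components of $\bP_1,\bS_1,\bR_1$ by $\varphi_k,s_k,\chi_k$, and let
$\tau=T_{1\ell_0}$. On these blocks,
\begin{align}
W={}&\frac12\sum_k\varphi_k^2(\lambda_As_k^2+\lambda_B\chi_k^2)
+\frac\eta2\tau^2(\varphi_1+\varphi_2-x)^2\nonumber\\
&+\frac{\tau^2}2\Big[\xi_S(s_3^2+s_4^2)+\xi_R(\chi_1^2+\chi_2^2)\Big]
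+\frac\zeta2\Big(\sum_ks_k\chi_k\Big)^2 .
\label{Wred}
\end{align}
Since $\tau\ne0$, we need $s_3=s_4=\chi_1=\chi_2=0$ and $\varphi_1+\varphi_2=x$. Using the
permutations $(12)$ and $(34)$, we may assume $s_1\neq0$ and $\chi_4\neq0$. Then
$\varphi_1=\varphi_4=0$, so $\varphi_2=x\neq0$, which forces $s_2=0$. The norm of $\Phi$
gives $\varphi_3^2=v_\Phi^2-x^2>0$, which forces $\chi_3=0$. The remaining signs are
removed by (G1) and (P2). The global minimum is therefore unique up to gauge
transformations, and is
\begin{equation}
\bP_1=(0,x,y,0),\quad \bS_1=(v_S,0,0,0),\quad \bR_1=(0,0,0,v_R),\quad \tau=v_T,
\label{vev}
\end{equation}
with $N_H=v^2$ and $y=(v_\Phi^2-x^2)^{1/2}$.

The mechanism can be read off here. The VEV of $T$ fixes $\varphi_1+\varphi_2$ and the VEV
of $S$ fixes $\varphi_1$, so $\varphi_2=\kappa/\eta$ whatever the sizes of these VEVs. Any
change in $v_\Phi$ is taken up by $\varphi_3$. Because $\ell_0$ treats the coordinates 1 and
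2 alike, there is no term $\tau^2(s_1^2-s_2^2)$. The three frames are needed to forbid
$\sum_k\varphi_k^4$ and $\sum_ks_k^4$, which would spoil the result.

\subsection{Scalar mass spectrum and mixings}

The first derivatives of $U$ with respect to the $N_X$ vanish in the vacuum, so fields
without a VEV get their masses from $W$ alone. The field $A\equiv s_2$ does not mix, and
eq.~(\ref{Wred}) gives
\begin{equation}
M_A^2=\lambda_Ax^2 ,
\label{MA}
\end{equation}
which is eq.~(\ref{main}). It is a pNGB of the accidental $O(4)$ acting on $\bS_1$, which is
restored for $\lambda_A=\xi_S=\zeta=0$. Four more fields are unmixed,
\begin{equation}
m^2_{s_3}=\lambda_Ay^2+\xi_Sv_T^2,\quad
m^2_{\chi_2}=\lambda_Bx^2+\xi_Rv_T^2,\quad
m^2_{\chi_3}=\lambda_By^2,\quad
m^2_{\varphi_4}=\lambda_Bv_R^2 .
\label{others}
\end{equation}
The pair $(s_4,\chi_1)$ has the potential
$\frac12[\xi_Sv_T^2s_4^2+\xi_Rv_T^2\chi_1^2+\zeta(v_Rs_4+v_S\chi_1)^2]$. Every state in an
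empty block $b$ of the multiplet $X$ has a squared mass of at least $\rho_{bb'}v_X^2$, where
$b'$ is the occupied block of $X$. We call $M_*$ the smallest mass among all these states
other than $A$.

The remaining seven fluctuations,
$\psi=(h,\delta s_1,\delta\chi_4,\delta\tau,\delta\varphi_1,\delta\varphi_2,\delta\varphi_3)$,
mix through the matrix ${\cal M}^2$ defined by
\begin{equation}
\psi^T{\cal M}^2\psi=\frac12\sum_{X,Y}\lambda_{XY}\,\delta N_X\,\delta N_Y
+\lambda_Av_S^2\,\delta\varphi_1^2+\eta v_T^2(\delta\varphi_1+\delta\varphi_2)^2 .
\label{M2}
\end{equation}
Here $\delta N_H=2vh$, $\delta N_S=2v_S\delta s_1$, $\delta N_R=2v_R\delta\chi_4$,
$\delta N_T=2v_T\delta\tau$ and $\delta N_\Phi=2(x\,\delta\varphi_2+y\,\delta\varphi_3)$.
Since $y\neq0$, the seven linear forms in eq.~(\ref{M2}) are independent, so ${\cal M}^2$ is
positive definite. No physical scalar is massless.

By (P2), $G$ contains an element of order two that changes the signs of $s_2$ and $\chi_2$
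and leaves the other components of the occupied blocks unchanged. It preserves
eq.~(\ref{vev}) and acts on $s_1+is_2$ as complex conjugation. Thus $A$ is a pseudo-scalar in
the same sense as in Ref.~\cite{KKKL}. For $M_A<M_*$, which is again an open condition, $A$
is the lightest odd state. As this $Z_2$ is an unbroken gauge symmetry, $A$ is stable in the
presence of operators of any dimension.

\subsection{Pseudo-scalar interactions}

We write the cubic couplings as $V\supset\frac12A^2\sum_jg_j\psi_j$, and denote the unit
vectors of the fields $h$, $\delta s_1$, $\delta\varphi_k$ by $\hat h$, $\hat s$,
$\hat\varphi_k$. When only the seven fields in $\psi$ are varied, eqs.~(\ref{U}) and
(\ref{Wred}) give
\begin{equation}
\frac{\partial^2V}{\partial A^2}=2\frac{\partial U}{\partial N_S}+\lambda_A\varphi_2^2,
\qquad
\frac{\partial V}{\partial s_1}=s_1\Big(2\frac{\partial U}{\partial N_S}+\lambda_A\varphi_1^2\Big).
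\end{equation}
Differentiating both with respect to $\psi_j$ in the vacuum, where
$\partial U/\partial N_S=\varphi_1=0$, we obtain
\begin{equation}
g=\frac1{v_S}{\cal M}^2\hat s+2\lambda_Ax\,\hat\varphi_2 .
\label{g}
\end{equation}
The first term is the coupling of Ref.~\cite{GLT}. The second is present because the mass of
$A$ comes from a dynamical field. To handle it, consider
\begin{equation}
w_0=-\frac{\hat\varphi_1}{\lambda_Av_S^2}
+\Big(\frac1{\lambda_Av_S^2}+\frac1{\eta v_T^2}\Big)\Big(\hat\varphi_2-\frac xy\,\hat\varphi_3\Big).
\end{equation}
All five $\delta N_X$ vanish on $w_0$, so only the last two terms of eq.~(\ref{M2}) act on
it. They give ${\cal M}^2w_0=-\hat\varphi_1+(\hat\varphi_1+\hat\varphi_2)=\hat\varphi_2$.
Therefore
\begin{equation}
g={\cal M}^2w,\qquad w=\frac{\hat s}{v_S}+2\lambda_Ax\,w_0,\qquad w\cdot\hat h=0 .
\label{key}
\end{equation}

\subsection{Higgs-like interactions with the SM}

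Let $h_i$ be the eigenstates of ${\cal M}^2$, with masses $m_i$ and unit eigenvectors $o_i$.
Only $h$ couples to the SM fermions and gauge bosons, so $h_i$ has the couplings of the SM
Higgs times $c_i=o_i\cdot\hat h$. By eq.~(\ref{key}), its coupling to PSDM is
$g_{h_iAA}=m_i^2w_i$ with $w_i=o_i\cdot w$. Completeness of the $o_i$ gives the sum rule
\begin{equation}
\sum_{i=1}^7c_iw_i=w\cdot\hat h=0 .
\label{sumrule}
\end{equation}

\section{Constraints on the model}
\label{constraints}

\subsection{Dark matter direct detection}

At tree level $A$ scatters on quarks only through exchange of the $h_i$. The amplitude is
$(m_q/v)K(q^2)\,\bar uu$, and eq.~(\ref{sumrule}) gives
\begin{equation}
\boxed{\;K(q^2)=\sum_{i=1}^7\frac{c_i\,g_{h_iAA}}{m_i^2-q^2}
=q^2\sum_{i=1}^7\frac{c_iw_i}{m_i^2-q^2},\qquad K(0)=0 .\;}
\label{K}
\end{equation}
This is our main result. It involves no expansion in VEVs or mixing angles, and it holds at
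every point of the region (\ref{region}). The same factor $K$ multiplies the gluon operator
induced by heavy quarks. The spin-independent cross section on a nucleon is \cite{Cline}
\begin{equation}
\sigma^{\rm SI}=\frac{f_N^2\mu_N^2m_N^2}{4\pi v^2M_A^2}\,K^2 ,
\label{sigma}
\end{equation}
where $\mu_N$ is the reduced mass and $f_N\simeq0.3$. It vanishes as $q^4$. As a check, the
low-energy theorem (\ref{let}) gives $K(0)=v^{-1}\partial M_A^2/\partial\mu_H^2$, which is zero
by eq.~(\ref{MA}). Appendix~\ref{nogo} shows that no choice of charges or of the power $n$ in
the model of Ref.~\cite{KKKL} could give such an identity.

For a numerical comparison we take a point with no hierarchy among the dark VEVs,
\begin{equation}
v_\Phi=v_S=v_R=v_T=1\,{\rm TeV},\quad x=200\GeV,\quad\lambda_A=0.25,\quad M_A=100\GeV .
\label{bench}
\end{equation}
We set $\lambda_{\Phi\Phi}$, $\lambda_{RR}$, $\lambda_{TT}$ and the other quartic couplings in
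$W$ to $0.1$. To keep the arithmetic simple, $\lambda_{HS}$ is the only off-diagonal
$\lambda_{XY}$ that we switch on. We fix the $(h,\delta s_1)$ block by $m_1=125\GeV$,
$m_2=300\GeV$ and a mixing angle $\sin\theta=0.15$, which corresponds to
$\lambda_{HH}=0.143$, $\lambda_{SS}=0.044$ and $|\lambda_{HS}|=0.022$. The other five $h_i$ are
heavier than $240\GeV$, and $M_*=m_{\chi_3}\simeq310\GeV$. Equation~(\ref{K}) becomes
\begin{equation}
|K(q^2)|=\frac{|q^2|}{v_S}\sin\theta\cos\theta
\left|\frac1{m_1^2-q^2}-\frac1{m_2^2-q^2}\right| .
\label{Kbench}
\end{equation}
At $|q^2|=(100\,{\rm MeV})^2$ this gives $\sigma^{\rm SI}\simeq2\times10^{-59}\,{\rm cm}^2$.
The amplitude of Ref.~\cite{KKKL}, when only $h$ and the radial mode of $S$ mix, is instead
\begin{equation}
|K(0)|=\frac{2M_A^2}{v_S}\,\frac{n^2v_S^2}{4v_\Phi^2+n^2v_S^2}\,
\sin\theta\cos\theta\left(\frac1{m_1^2}-\frac1{m_2^2}\right).
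\end{equation}
For the same masses, angle and VEVs, it gives $3\times10^{-48}\,{\rm cm}^2$ for $n=1$ and
$6\times10^{-47}\,{\rm cm}^2$ for $n=4$. These values are comparable to or above the LZ limit
\cite{LZ}.

The physical rate in our model is set by loops, as it is in the softly broken model
\cite{loops}. The one-loop amplitude at $q^2=0$ is ultraviolet finite. Indeed, every counterterm
is $G$-invariant, so it only shifts the parameters within a family on which $K(0)$ vanishes
identically. For the same reason, the running of the couplings does not spoil
eq.~(\ref{K}) as long as they stay in the region (\ref{region}). We have not computed the
finite part. By power counting, the VEV-dependent correction to $M_A^2$ is of order
$\lambda_A^2v_\Phi^2/16\pi^2$, a few per cent of $M_A^2$ at the point (\ref{bench}), up to
multiplicity factors. Non-renormalizable operators add corrections suppressed by the cutoff.

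\subsection{Dark matter relic density}

Annihilation probes $K$ at $q^2\simeq4M_A^2$, where there is no cancellation. For the channels
$f\bar f$, $WW$ and $ZZ$, the cross section at threshold is
\begin{equation}
\sigma v=\frac{K(4M_A^2)^2}{M_A}\,\Gamma_h(2M_A),
\end{equation}
where $\Gamma_h(m)$ is the width of a SM Higgs boson of mass $m$ \cite{Cline}. At the point
(\ref{bench}) all scalar final states are closed. The width is dominated by
\begin{equation}
\Gamma_h(m)\simeq\sum_{V=W,Z}\delta_V\frac{G_Fm^3}{8\sqrt2\,\pi}\sqrt{1-\epsilon_V}
\Big(1-\epsilon_V+\frac34\epsilon_V^2\Big),\qquad \epsilon_V=\frac{4M_V^2}{m^2},
\end{equation}
with $\delta_W=1$ and $\delta_Z=\frac12$, so $\Gamma_h(200\GeV)\simeq1.41\GeV$.
Equation~(\ref{Kbench}) gives $|K|\simeq3.6\times10^{-4}\GeV^{-1}$, and hence
\begin{equation}
\sigma v\simeq2.2\times10^{-26}\,{\rm cm^3/s}.
\end{equation}
This is the value required of a thermal relic \cite{thermal}, to the accuracy of the threshold
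approximation. Since $\sigma v\propto v_S^{-2}$ at fixed masses and mixing angle, a small shift
of $v_S$ compensates for thermal averaging. By continuity, the relic condition can still be
solved for $v_S$ when the remaining off-diagonal couplings are small but nonzero. The
cancellation (\ref{K}) is unaffected by all these changes.

The breaking of $G$ can produce domain walls, which are also a problem in the original model
\cite{GLT,AHT}. In addition, the unbroken subgroup is larger than $Z_2$, so some of the states
at or above $M_*$ are stable. We therefore assume that $G$ is broken during inflation, that the
inflaton reheats only the SM, and that the temperature never exceeds $T_{\rm RH}$, with
\begin{equation}
M_A/20\lesssim T_{\rm RH}\lesssim M_*/35 .
\label{TRH}
\end{equation}
The window is open for $M_*\gtrsim2M_A$. The walls are then inflated away, $A$ reaches
equilibrium and freezes out as usual, and the heavier states have a negligible abundance, as
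estimated in Appendix~\ref{heavy}.

\subsection{Indirect detection}

When only $h$ and $\delta s_1$ mix, eq.~(\ref{Kbench}) is the amplitude of Ref.~\cite{GLT}. The
annihilation signal into SM states is then the same as in that model, and as in the limit
$v_\Phi\gg v_S$ of Ref.~\cite{KKKL}. The bounds from dwarf galaxies \cite{Fermi} apply in the
same way. The point (\ref{bench}), which annihilates into $WW$ and $ZZ$, is near their
sensitivity, and we have made no new fit. Equation~(\ref{K}) holds for any $M_A$, so the
cancellation is equally available at larger masses, where these bounds are weaker.

\subsection{Higgs data and collider bounds}

The couplings of the 125~GeV state $h_1$ are rescaled by $c_1$, and for $M_A<m_1/2$ its
invisible width is
\begin{equation}
\Gamma(h_1\to AA)=\frac{m_1^3w_1^2}{32\pi}\sqrt{1-\frac{4M_A^2}{m_1^2}} .
\end{equation}
At the point (\ref{bench}) this channel is closed and the signal strengths are $c_1^2=0.98$.
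The mixing is within the bound $\sin\theta\lesssim0.24$ used in Ref.~\cite{AHT}. We have not
recast the direct searches for $h_2$.

\section{Conclusions}

The tree-level cancellation for pseudo-scalar dark matter can follow from an ordinary symmetry
alone. With the finite gauge group $G$ and the most general renormalizable Lagrangian, the
global minimum gives a stable pNGB of squared mass $\lambda_A\kappa^2/\eta^2$. Its amplitude
for direct detection vanishes at $q^2=0$ on an open region of the full parameter space. This
replaces the power suppression of Refs.~\cite{BL,Liu,Otsuka,KKKL,ST} by an exact tree-level
zero, without the omitted operators of Refs.~\cite{GLT,soft,AHT}. The essential feature is a
VEV whose direction changes with the mass parameters, and we have shown that in models of this
kind such a VEV is necessary.

The model has 108 real scalars, and we do not claim that it is minimal. Its thermal history
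requires the low reheating temperature (\ref{TRH}). A smaller realization and the finite
one-loop cross section remain open.

\appendix

\section{Invariants of the dark gauge group}
\label{inv}

We first check that eqs.~(\ref{U}) and (\ref{W}) are invariant. We have
$\mathsf u^2=1$ and $e^3_k=e^2_k-e_1$, so $\mathsf u\,e^3_k=e_k-\mathsf u\,e_1=\pm e^3_k$. Up to
signs, the matrices therefore act on the frames as follows.
\begin{itemize}
\item $\mathsf u$ exchanges frames 1 and 2 and fixes frame 3, while $\mathsf r$ exchanges frames
2 and 3 and fixes frame 1. Both preserve the index $k$.
\item A permutation of the coordinates $2,3,4$ commutes with $\mathsf u$ and $\mathsf r$, so it
permutes $k$ in the same way in all three frames.
\item $\mathsf z$ commutes with $\mathsf r$, and $\mathsf u\mathsf z\mathsf u=\mathsf p$ is the
permutation matrix of $(12)(34)$. So $\mathsf z$ fixes frame 1 and acts on $k$ as $(12)(34)$ in
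frames 2 and 3.
\end{itemize}
Each generator thus permutes the triples $(\alpha,\beta,k)$ in the same way in
$\Phi^2_{\alpha\beta k}$, $S^2_{\alpha\beta k}$ and $R^2_{\alpha\beta k}$. For (G5), both sides
are permuted by $(12)(34)$ if $\alpha,\beta\neq1$, and neither is permuted otherwise. Since
$\ell$ transforms like $\bP_\alpha$, and $\bR_\beta$ like $\bS_\beta$ up to a sign, all the terms
are invariant.

To show that there are no others, we need four properties of $G$.
\begin{enumerate}
\item[(P1)] $G$ permutes the labels $\alpha$ and $\beta$ arbitrarily and independently.
\item[(P2)] For any permutation matrix $\pi$ and any diagonal sign matrices $d,d'$, some element
acts as $d\pi$ on $\bP_1$ and as $d'\pi$ on $\bS_1$ and $\bR_1$.
\item[(P3)] Every element of $\Gamma$ is realized on $\bP_1$, and also jointly on $\bS_1,\bR_1$.
\item[(P4)] The only quadratic form in $\bP_2$ that is invariant under all elements acting
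trivially on $\bP_1$ and the $T_{1\ell}$ is $|\bP_2|^2$. The same holds for $\bS_2$ or $\bR_2$,
with the elements acting trivially on $\bS_1$ and $\bR_1$.
\end{enumerate}
Property (P1) follows from (G2) and (G3). Conjugating (G5) by the $\mathsf u$ version of (G2)
gives an element $\gamma$ that acts as $\mathsf p$ on $\bP_2,\bP_3$, as $\mathsf z$ on
$\bS_{1,3},\bR_{1,3}$, and trivially on the other four-vectors. Conjugating $\gamma$ by the
$\mathsf u$ version of (G3) gives $\mathsf p$ on all four-vectors with label 1 or 3. With (G4),
this generates every $\pi$. The $\mathsf r$ versions of (G2) and (G3) act on $(\bP_1,\bS_1)$ as
$(\mathsf r,1)$ and $(1,\mathsf r)$, and their conjugates generate every $d$ and $d'$. This proves
(P2). Adding the $\mathsf u$ versions proves (P3). Finally, (G5), $\gamma$ and their conjugates by
(G4) act trivially on $\bP_1$. On $\bP_2$ they act as three sign matrices, which make an invariant
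form diagonal, and as the three double transpositions, which make its entries equal. The same
argument with the roles of $\alpha$ and $\beta$ exchanged completes (P4).

By (G1), every dark monomial of degree at most four is even in each block, except that a single
$\bP_\alpha$ can multiply $T_{\alpha\ell}^2$. Each monomial therefore involves at most two blocks,
and the cases are as follows.
\begin{enumerate}
\item \emph{One four-vector $b$.} The signed permutations leave $|b|^2$, $|b|^4$ and
$\sum_kb_k^4$. The last equals 1 at $e_1$ and $\frac14$ at $\mathsf ue_1$, so (P3) excludes it.
\item \emph{Fields $T$ only, or a pair in the primed sum.} Only products of squared norms occur.
For $T$ alone this follows from (G1), and otherwise from (P4) applied to each four-vector.
\item \emph{$\bP_1$ with $\bS_1$.} Independent sign changes leave $\varphi_k^2s_l^2$. Permutations
leave $|\bP_1|^2|\bS_1|^2$ and $\sum_k\varphi_k^2s_k^2$. This gives $\lambda_A$, and $\bR_1$ gives
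$\lambda_B$ in the same way.
\item \emph{$\bS_1$ with $\bR_1$.} Joint signed permutations leave $|\bS_1|^2|\bR_1|^2$,
$(\bS_1\cdot\bR_1)^2$ and $\sum_ks_k^2\chi_k^2$. The last is excluded by $\mathsf u$ as in case~1.
This gives $\zeta$.
\item \emph{$\tau$ with $\bS_1$.} The elements of (P2) with $d=1$ and $\pi=1,(12),(34)$ fix $\tau$.
They leave $\tau^2(s_1^2+s_2^2)$ and $\tau^2(s_3^2+s_4^2)$. This gives $\xi_S$, and $\bR_1$ gives
$\xi_R$.
\item \emph{$\tau$ with $\bP_1$.} The vector $\ell_0$ is fixed by $(12)$ and by the signed
permutations of the coordinates 3 and 4. These leave one linear form, $\varphi_1+\varphi_2$, and the
quadratic forms $(\varphi_1\pm\varphi_2)^2$ and $\varphi_3^2+\varphi_4^2$. The matrix $\mathsf u$
also fixes $\ell_0$, and maps $e_1-e_2$ to $e_3+e_4$. Only $(\ell_0\cdot\bP_1)^2$ and $|\bP_1|^2$
survive among the quadratic forms. This gives $\kappa$ and $\eta$.
\end{enumerate}
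By (P1) and (P2), $G$ is transitive on the blocks of each multiplet, and on the pairs of blocks in
each of the cases 3--6. Each structure therefore has a single coefficient. The products of norms
in cases 1 and 3--6, and the terms $T_{\alpha\ell}^4$, can be written as $N_XN_Y$ minus terms in the
primed sum. The only dark invariants of degree one or two are the $N_X$. Hence the Higgs field
couples only through $N_HN_X$, there is no other renormalizable coupling to the SM, and each
multiplet has a unique kinetic term. This proves that eqs.~(\ref{U}) and (\ref{W}) are complete.

\section{Models with fixed VEV directions}
\label{nogo}

Consider dark scalars $\phi_a$ in pairwise inequivalent, nontrivial, irreducible real
representations of a compact group, with
\begin{equation}
V=-\frac12\mu_H^2N_H+\frac14\lambda_{HH}N_H^2
-\frac12\sum_a(\mu_a^2-\lambda_{Ha}N_H)|\phi_a|^2+V_{\geq3}(\phi).
\end{equation}
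Here $V_{\geq3}$ is any invariant polynomial whose terms have degree at least three. Let $A$ be a
mass eigenstate stabilized by an unbroken symmetry, and let the matrix ${\cal M}^2$ of the physical
neutral scalars be positive definite. Suppose that $\langle\phi_a\rangle=v_an_a$, where the unit
vectors $n_a$ do not change with the mass parameters and some $v_a$ may vanish identically. This
covers the models of Refs.~\cite{BL,Liu,Otsuka,KKKL}. We show that if $K(0)=0$ on an open set of
mass parameters and portal couplings, then $M_A=0$.

A shift $\delta\mu_H^2$ moves the vacuum by $\delta\psi=v\,\delta\mu_H^2\,{\cal M}^{-2}\hat h$, and
changes the mass by $\delta M_A^2=g\cdot\delta\psi$. The dark sector depends on the Higgs field only
through $\hat\mu_a^2=\mu_a^2-\lambda_{Ha}v^2$. Hence
\begin{equation}
K(0)=\frac1v\frac{\partial M_A^2}{\partial\mu_H^2}
=-2v\,({\cal M}^{-2})_{hh}\sum_a\lambda_{Ha}\frac{\partial M_A^2}{\partial\hat\mu_a^2}.
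\label{let}
\end{equation}
We have $({\cal M}^{-2})_{hh}>0$, and the $\lambda_{Ha}$ can be varied freely at fixed $v$ and
$\hat\mu_a^2$. So $K(0)=0$ on an open set requires $M_A^2$ to be independent of every $\hat\mu_a^2$.

For $v_a\neq0$, the tadpole condition reads $\hat\mu_a^2=v_a^{-1}\partial V_{\geq3}/\partial v_a$. We
can therefore use as local coordinates the nonzero $v_a$ and the $\hat\mu_a^2$ of the multiplets
without a VEV. In these coordinates the Hessian ${\cal H}$ of the dark scalars is a Laurent
polynomial. Every term has positive degree under $v_a\to tv_a$, $\hat\mu_a^2\to t^2\hat\mu_a^2$. If
$M_A^2$ is a constant eigenvalue, then $\det({\cal H}-M_A^2)$ vanishes on an open set, and hence
identically. Letting $t\to0$ gives ${\cal H}\to0$, and so $M_A=0$.

The vacuum (\ref{vev}) escapes this argument because the ratio $x/y$ changes with $v_\Phi$.

\section{Abundance of the heavier stable states}
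\label{heavy}

By (G1) and (P2), each field counted in $M_*$ is odd under an unbroken element of $G$ that leaves $A$
and $\psi$ unchanged. Such particles are therefore produced at least in pairs. For a real scalar of
mass $M$, let $z=M/T\gg1$ and let $Y$ be the ratio of its number density to the entropy density.
Neglecting annihilation, which only lowers $Y$, we have
\begin{equation}
\frac{dY}{dz}\simeq0.264\,g_*^{1/2}\,\frac{M_{\rm Pl}M}{z^2}\,\langle\sigma v\rangle\,Y_{\rm eq}^2,
\qquad Y_{\rm eq}\simeq\frac{0.145}{g_*}\,z^{3/2}e^{-z},
\end{equation}
with $M_{\rm Pl}=1.22\times10^{19}\GeV$. Integrating from $z_0=M/T_{\rm RH}$ gives the estimate
\begin{equation}
Y\simeq2.8\times10^{-3}\,g_*^{-3/2}\,M_{\rm Pl}M\,\langle\sigma v\rangle\,z_0\,e^{-2z_0}.
\end{equation}
Take the point (\ref{bench}) with $T_{\rm RH}=7.5\GeV$ and $g_*\simeq86$, so that $z_0\geq41$. Even for
$\langle\sigma v\rangle\sim M^{-2}$, we find $Y\lesssim10^{-22}$ for each of the 101 heavier states.
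The dark matter yield is $Y_A\simeq4\times10^{-12}$. At the same temperature the equilibrium
annihilation rate of $A$ exceeds the Hubble rate by about $5\times10^4$, so $A$ thermalizes.

\end{document}
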